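\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand\dem{\noindent\textbf{Proof: }}
\newcommand\Def{\medskip\noindent\textbf{Definition: }}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\G{\mathcal{G}}
\newcommand\dw{\partial_\omega}
\newcommand\sca[2]{\langle #1,#2\rangle}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\ad{ad}

\title{Strong almost reducibility of quasi-periodic cocycles beyond the diophantine condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract: We study quasi-periodic cocycles close to a constant, of any dimension, with values in a classical or reductive group. We prove strong almost reducibility, with an arbitrarily small loss of regularity, in two settings. The first is that of analytic, Gevrey or ultradifferentiable cocycles whose frequency satisfies the corresponding Brjuno condition. The second is that of analytic cocycles with two frequencies, where no arithmetic condition is needed and the smallness condition is uniform in the frequency. In both settings the cocycle is a limit of reducible cocycles defined on the same torus. With three or more frequencies, or in Gevrey regularity, we show that an arithmetic condition is necessary.

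\section{Introduction}

Let $G\subset GL(n,\C)$ be a Lie group with Lie algebra $\G$, and let $\omega\in\R^d$ have rationally independent coordinates. A continuous map $U$ from $\T^d=\R^d/\Z^d$ to $\G$ generates a quasi-periodic cocycle by
$$\frac{d}{dt}X^t(\theta)=U(\theta+t\omega)X^t(\theta),\qquad X^0(\theta)=Id .$$
An invertible matrix function $B$, defined on $\T^d$ or on a cover $N\T^d=\R^d/N\Z^d$, \textit{conjugates $U$ to $U'$} if $\dw B=UB-BU'$, where $\dw$ is the derivative along $\omega$. One calls $U$ \textit{reducible} if it is conjugate to a constant.

For diophantine $\omega$, Eliasson \cite{E} proved that an analytic $U$ close to a constant can be conjugated arbitrarily close to constants, on complex strips whose width may tend to zero. Chavaudret \cite{C} obtained this on a fixed strip, almost as wide as the initial one, and also in Gevrey classes. This is called strong almost reducibility. Our purpose is to weaken the diophantine condition in her theorem, and to remove it when that is possible.

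\bigskip
\noindent We measure regularity by a \textit{weight}: an even subadditive function $\ell:\R^d\to[0,\infty)$ such that $\ell(0)=0$, $\ell(tk)\le\ell(k)$ for $0\le t\le1$, and $\ell(k)/\log|k|\to\infty$ as $|k|\to\infty$. Let $C^\ell_r(N\T^d,E)$ be the set of $E$-valued functions such that
$$|f|_r=\sum_{k\in\frac1N\Z^d}\|\hat f(k)\|\,e^{r\ell(k)}<\infty .$$
The main examples are
\begin{equation}\label{gev}
\ell(k)=\beta\sum_{j=1}^d|2\pi k_j|^{1/\beta},\qquad\beta\ge1 .
\end{equation}
Up to an arbitrarily small change of $r$, these give the analytic norms ($\beta=1$) and the Gevrey norms ($\beta>1$) used in \cite{C}. Put
$$\Omega(K)=\max\Big(3,\ \max\big\{|\sca k\omega|^{-1}:\ k\in\Z^d\setminus\{0\},\ \ell(k)\le K\big\}\Big).$$
The \textit{Brjuno condition} for $\ell$ is
\begin{equation}\label{brj}
\int_1^\infty\frac{\log\Omega(t)}{t^2}\,dt<\infty .
\end{equation}
For the analytic weight this is the usual Brjuno condition. Diophantine vectors satisfy it for all the weights \eqref{gev}.

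\bigskip
\noindent The groups we consider are the stabilizers of tensors:
\begin{equation}\label{grp}
G=\{g\in GL(n,\C):\ \rho(g)v=v\},\qquad v\in\mathcal V .
\end{equation}
Here $(\rho,\mathcal V)$ is a finite direct sum of tensor products of $\C^n$, of the determinant line, and of their conjugates and duals. For instance, $GL(n,\R)$ is the stabilizer of $Id$ under $v\mapsto gv\bar g^{-1}$. All the classical groups have this form, and so does every reductive algebraic subgroup of $GL(n,\R)$ \cite[Proposition 3.1]{D}. In Section \ref{sG} we attach to $G$ an integer $N$. It is $1$ for $GL(n,\C)$ and $U(p,q)$, and it is $2$ for $GL(n,\R)$, $SL(n,\R)$, $SL(2,\C)$, $Sp(n,\R)$ and $O(p,q)$.

\Def A map $U:\T^d\to\G$ is \textit{strongly almost reducible in $C^\ell_{r'}$} if there are $\epsilon_j\to0$, $A_j\in\G$, $\bar A_j\in C^\ell_{r'}(\T^d,\G)$ and $\Psi_j\in C^\ell_{r'}(N\T^d,G)$ such that
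\begin{enumerate}
\item $\dw\Psi_j=\bar A_j\Psi_j-\Psi_jA_j$,
\item $|U-\bar A_j|_{r'}\le\epsilon_j$,
\item $|\Psi_j|_{r'}+|\Psi_j^{-1}|_{r'}+\|A_j\|\le\epsilon_j^{-o(1)}$ as $j\to\infty$.
\end{enumerate}

\begin{thm}\label{thB}
Let $\ell$ be a weight and let $\omega$ satisfy \eqref{brj}. Let $0<r'<r$ and $M\ge1$. There is $\epsilon_0>0$, depending only on $n,\ell,\omega,M$ and $r-r'$, with the following property. If $G$ is of the form \eqref{grp}, $A\in\G$, $F\in C^\ell_r(\T^d,\G)$, and
$$\|A\|\le M,\qquad|F|_r\le\epsilon_0,$$
then $A+F$ is strongly almost reducible in $C^\ell_{r'}$.
\end{thm}

\begin{thm}\label{thL}
Let $d=2$, let $\ell$ be the analytic weight, and let $\omega$ be any rationally independent vector, normalized by $\max(|\omega_1|,|\omega_2|)=1$. Let $0<r'<r\le1$. There are $c,D>0$, depending only on $n$, with the following property. If $G$ is of the form \eqref{grp}, $A\in\G$, $F\in C^\ell_r(\T^2,\G)$, and
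$$|F|_r\le c\left(\frac{r-r'}{1+\|A\|}\right)^D,$$
then $A+F$ is strongly almost reducible in $C^\ell_{r'}$.
\end{thm}

\noindent Properties 1--3 give the following at once.

\begin{cor}\label{cor}
In either theorem, $A+F$ is a limit in $C^\ell_{r'}(\T^d,\G)$ of reducible functions. Moreover, $\Psi_j$ conjugates $A+F$ to $A_j+F_j$, where $|F_j|_{r'}\,|\Psi_j^{\pm1}|_{r'}^{\chi}\to0$ for every $\chi>0$.
\end{cor}

\noindent Even for diophantine $\omega$, this adds to \cite{C}. There, the approximating reducible functions are defined on $\T^d$ only in dimension $2$ and for $gl(n,\C)$ and $u(n)$; in the other cases they are defined on $2\T^d$. The bound on the conjugacy is stated in \cite{C} for every accuracy $\epsilon$. The induction there produces it, together with the bound on the remainder, along a sequence $\epsilon_j$, and this is the form we use. For compact $G$, \cite{C} also gives a smallness condition independent of $A$, which we do not pursue.

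\bigskip
\noindent Among the classes \eqref{gev} with $d\ge2$, the case covered by Theorem \ref{thL} is the only one in which the frequency can be arbitrary for all our groups.

\begin{thm}\label{thC}
Let $\ell$ be given by \eqref{gev}, with $\beta(d-1)>1$. Assume that
$$0<r<\Big(1-\frac1{\beta(d-1)}\Big)\,b(\omega),\qquad\text{where}\quad b(\omega)=\limsup_{|k|\to\infty}\frac{-\log|\sca k\omega|}{\ell(k)} .$$
Then there are trigonometric polynomials $F:\T^d\to sl(2,\C)$, with $|F|_r$ arbitrarily small, which are not uniform limits of reducible functions. This holds even if the conjugacies are only required to be continuous, $GL(2,\C)$-valued and defined on some finite cover.
\end{thm}

\noindent So when $\beta(d-1)>1$, the conclusion of Theorem \ref{thB} requires $\log\Omega(t)=o(t)$. We do not know what happens between this condition and \eqref{brj}.

\bigskip
\noindent Let us compare these statements with the work that followed \cite{C}.

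In arbitrary dimension $n$, quantitative almost reducibility of $GL(n,\C)$ cocycles was developed in \cite{GYZ,WXYZ} for diophantine frequencies. Brjuno-type conditions were treated for $SL(2,\R)$: reducibility is proved in \cite{CM,BCL}, and almost reducibility in ultradifferentiable classes by Chatal and Chavaudret \cite{CC}, which is the closest result to Theorem \ref{thB}. Wang and You \cite{WY} treat one-frequency $SL(2,\R)$ cocycles for more general, non-monotone weights, under a stretched exponential arithmetic condition. They mention higher-dimensional cocycles and several frequencies as further directions.

Theorem \ref{thL} descends from the theorem of Hou and You \cite{HY}, which concerns $sl(2,\R)$ and allows the strips to shrink. For one-frequency $SL(2,\R)$ cocycles, which correspond locally to $d=2$ by \cite{YZ}, see Avila \cite{A}. Hou, Pan and Zhou \cite{HPZ} extended \cite{HY} to $SO(3,\R)$, again with varying strips, and indicated that their method applies to compact groups. Recently Ge, Jitomirskaya and You \cite{GJY} proved almost reducibility on a fixed strip, for every irrational frequency, for the subcritical unitary cocycles that arise in their duality argument. The papers \cite{A,HPZ,GJY} also contain global results, which lie outside our scope. To our knowledge, Theorem \ref{thL} is the first all-frequency result of this kind for non-compact groups of arbitrary dimension.

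The failure of frequency-independent statements for multi-frequency Schr\"odinger cocycles goes back to Bourgain \cite{B}, and related examples in non-analytic classes are attributed to Avila and Krikorian (unpublished). Theorem \ref{thC} gives an explicit arithmetic criterion and an obstruction which is open in the $C^0$ topology; compare \cite[Problem 7.1]{WY}.

\subsection*{Outline of the proof and organization of the paper}

Both KAM schemes are run in $gl(n,\C)$, and the group $G$ is recovered once, at the end. We use three earlier ideas: Eliasson's removal of resonances \cite{E}; Chavaudret's choice of a scale followed by a long range without new resonances \cite{C}; and the elimination of non-resonant terms combined with Floquet theory, due to Hou and You \cite{HY}.

\begin{itemize}
\item Section \ref{sB} treats Brjuno frequencies. The maps which remove resonances are too large to be absorbed by a summable loss of regularity. As in \cite{C,CC}, we therefore measure the perturbation in the original variables. We do so with a Banach algebra norm in which the homological equation can be solved mode by mode (Lemma \ref{frame}).
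\item Section \ref{sL} treats two frequencies. The resonant part is periodic in a suitable frame, where it may be very large on the strip. We estimate its Floquet solution in the original frame instead (equation \eqref{flat}). The conjugacy then has size $e^{CK}$, while a loss $\delta$ of analyticity gains a factor $e^{-\delta RK}$ with $R\gg1/\delta$.
\item Section \ref{sG} turns complex conjugacies into $G$-valued ones (Proposition \ref{desc}) and completes the proofs of Theorems \ref{thB} and \ref{thL}. Statements of this type are known for exact reducibility \cite{C2}, and for real differentiable cocycles \cite{CCE}.
\item Section \ref{sC} proves Theorem \ref{thC}. The appendix contains two lemmas of linear algebra.
\end{itemize}

\subsection*{Notations, further definitions and a standing assumption}

We write $|k|=|k_1|+\dots+|k_d|$ and $e_k(\theta)=e^{2i\pi\sca k\theta}$, and $\|\cdot\|$ is the operator norm. The norm $|\cdot|_r$ is submultiplicative, is invariant under complex conjugation and dominates the uniform norm. For $r'<r$, the operator $\dw$ is bounded from $C^\ell_r$ to $C^\ell_{r'}$, and
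\begin{equation}\label{tail}
|f|_{r'}\le e^{-(r-r')T}|f|_r\qquad\text{if $\hat f(k)=0$ whenever $\ell(k)<T$.}
\end{equation}

\Def Given $T_j\to\infty$, a sequence is \textit{moderate} if its norms are at most $e^{o(T_j)}$. It is \textit{negligible} if, for some $c>0$, they are at most $e^{-cT_j}$ for all large $j$. Polynomials in moderate sequences are moderate, and the product of a moderate and a negligible sequence is negligible.

\Def A \textit{reducing sequence} for $U$ in $C^\ell_r$ consists of $T_j\to\infty$ and of maps $B_j:\T^d\to GL(n,\C)$ conjugating $U$ to $A_j+F_j$, with $A_j$ constant, such that
$$|B_j^{\pm1}|_r,\ \|A_j\|,\ \Omega(T_j)\ \text{ are moderate},\qquad|F_j|_r\ \text{ is negligible.}$$

\noindent\textbf{Assumption:} The vector $\omega$ is always rationally independent. In Sections \ref{sB} and \ref{sL}, matrix functions are defined on $\T^d$ and take their values in $gl(n,\C)$.

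\section{Strong almost reducibility under the Brjuno condition}\label{sB}

\subsection{Removing the resonances}

The first lemma is a variant of the selection of scales in \cite{C}. It needs no arithmetic assumption.

\begin{lem}\label{res}
Let $\alpha_1,\dots,\alpha_n\in\C$, $K_0,\eta_0>0$ and $R\ge2$. There exist $(K,\eta)=(R^sK_0,R^s\eta_0)$ with $0\le s\le n^2$, a map $a\mapsto c(a)$ of $\{1,\dots,n\}$ to itself, and vectors $m_a\in\Z^d$, such that:
\begin{enumerate}
\item $\ell(m_a)\le K$ and $|\alpha_a-\alpha_{c(a)}-2i\pi\sca{m_a}\omega|\le\eta$ for all $a$;
\item if $k\in\Z^d$, $\ell(k)\le RK$ and $|\alpha_a-\alpha_b-2i\pi\sca k\omega|\le R\eta$, then $c(a)=c(b)$, and $k'=k-m_a+m_b$ satisfies $\ell(k')\le2RK$ and $|\sca{k'}\omega|<R\eta$.
\end{enumerate}
\end{lem}

\dem Write $a\sim_sb$ if $|\alpha_a-\alpha_b-2i\pi\sca k\omega|\le R^s\eta_0$ for some $k\in\Z^d$ with $\ell(k)\le R^sK_0$. These relations are reflexive and symmetric, and they increase with $s$. Hence $\sim_s$ and $\sim_{s+1}$ coincide for some $s\le n^2$. Since $R\ge2$, the relation $\sim_s$ is then transitive.

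Choose a representative in each class. Let $c(a)$ be the representative of $a$, and let $m_a$ be a vector realizing $a\sim_sc(a)$. This gives property 1. The hypothesis of property 2 gives $a\sim_{s+1}b$, so $c(a)=c(b)$. By property 1, $\ell(k')\le(R+2)K$ and $2\pi|\sca{k'}\omega|\le(R+2)\eta$. $\Box$

\subsection{Homological equation}

The following form of the elimination lemma of \cite{HY} loses no regularity.

\begin{lem}\label{elim}
Let $\|\cdot\|_*$ be a submultiplicative norm equivalent to $|\cdot|_r$, and let $A$ be constant. Let $\Pi$ and $S$ be linear operators of norm at most $H$ for $\|\cdot\|_*$, where $H\ge1$, such that
\begin{equation}\label{hom}
\dw(SY)-[A,SY]=Y-\Pi Y\qquad\text{for all }Y .
\end{equation}
If $\epsilon=\|F\|_*\le1/(8H^2)$, there are $X$ and $Y$ such that $Id+X$ conjugates $A+F$ to $A+\Pi Y$, and $\|X\|_*,\|\Pi Y\|_*\le2H\epsilon$.
\end{lem}

\dem Put $X=SY$. By \eqref{hom}, the conjugacy equation becomes
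$$Y=F+F\,SY-(SY)(\Pi Y).$$
On the ball $\|Y\|_*\le2\epsilon$, the right-hand side has norm at most $\epsilon+6H^2\epsilon^2\le2\epsilon$ and Lipschitz constant at most $5H^2\epsilon<1$. So it has a fixed point. Since $\|X\|_*\le1/4$, the map $Id+X$ is invertible. $\Box$

\Def A \textit{frame of degree at most $K_0$} is an invertible matrix function $\Psi$ such that $\Psi$ and $\Psi^{-1}$ have only Fourier modes with $\ell(k)\le K_0$. For a frame $\Psi$, put
$$\|X\|_{\Psi,r}=\sum_{k\in\Z^d}\big|\Psi\,\hat X(k)e_k\,\Psi^{-1}\big|_r .$$

\begin{lem}\label{frame}
Let $\Psi$ be a frame of degree at most $K_0$.
\begin{enumerate}
\item The norm $\|\cdot\|_{\Psi,r}$ is submultiplicative, non-decreasing in $r$ and equivalent to $|\cdot|_r$. One has $\|Id\|_{\Psi,r}=1$ and $|\Psi X\Psi^{-1}|_r\le\|X\|_{\Psi,r}$, with equality if $X$ has a single mode.
\item If $T\ge4K_0$ and $X$ has only modes with $\ell(k)>T$, then for $r''\le r$,
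$$\|X\|_{\Psi,r''}\le e^{-(r-r'')T/2}\|X\|_{\Psi,r}.$$
\item Let $\Phi=\sum_mP_me_m$ be a finite sum, where the $P_m$ are the projections of a direct sum decomposition of $\C^n$. Put $h=\sum_m\|P_m\|_{\Psi,r}$ and $K=\max\ell(m)$. Then
$$\|\Phi^{-1}X\Phi\|_{\Psi\Phi,r}\le h^2\|X\|_{\Psi,r},\qquad|(\Psi\Phi)^{\pm1}|_r\le he^{rK}|\Psi^{\pm1}|_r .$$
\end{enumerate}
\end{lem}

\dem Property 1 follows from the corresponding properties of $|\cdot|_r$. For property 2, all the modes of $\Psi\hat X(k)e_k\Psi^{-1}$ have weight at least $T-2K_0\ge T/2$, so \eqref{tail} applies.

For property 3, the function $\Phi^{-1}X\Phi$ is the sum of the single modes $P_m\hat X(k)P_{m'}e_{k-m+m'}$, and
$$\|P_m\hat X(k)P_{m'}e_{k-m+m'}\|_{\Psi\Phi,r}=\|P_m\hat X(k)P_{m'}e_k\|_{\Psi,r}.$$
Summing gives the first inequality. The second follows from $\Psi\Phi=\sum(\Psi P_m\Psi^{-1})\Psi e_m$ and $(\Psi\Phi)^{-1}=\sum e_{-m}\Psi^{-1}(\Psi P_m\Psi^{-1})$. $\Box$

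\subsection{Inductive step}

\begin{prop}\label{stepB}
There is an integer $\gamma\ge1$, depending only on $n$, with the following property. Let $\Psi$ be a frame of degree at most $K_0$, with $K_0>0$. Let $R\ge4$, let $A$ be constant, and assume that
$$E\ge\max\big(\|A\|_{\Psi,r},\ R^{n^2+1}\Omega(R^{n^2+2}K_0)\big),\qquad\|F\|_{\Psi,r}\le E^{-4\gamma}.$$
Then there are $K\in[K_0,R^{n^2}K_0]$ and a map $(Id+X)\Phi$ conjugating $A+F$ to $A'+F'$, with $A'$ constant, such that:
\begin{enumerate}
\item $\|X\|_{\Psi,r}\le1/E$;
\item $\Psi'=\Psi\Phi$ is a frame of degree at most $2K$, and $|\Psi'^{\pm1}|_r\le E^\gamma e^{rK}|\Psi^{\pm1}|_r$;
\item $\|A'\|_{\Psi',r}\le E^{2\gamma}$;
\item $\|F'\|_{\Psi',r''}\le e^{-(r-r'')RK/2}$ for $0\le r''\le r$.
\end{enumerate}
\end{prop}

\dem Apply Lemma \ref{res} to the eigenvalues $\alpha_a$ of $A$, with $\eta_0=1/E$. Then $2RK\le R^{n^2+2}K_0$ and $R\eta\le1/\Omega(R^{n^2+2}K_0)$, so the vector $k'$ of that lemma is always zero. Consequently, for $\ell(k)\le RK$ and all $a,b$, one of the following holds:
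\begin{equation}\label{dich}
\begin{split}
&|\alpha_a-\alpha_b-2i\pi\sca k\omega|\le2\eta\quad\text{and}\quad k=m_a-m_b;\\
&|\alpha_a-\alpha_b-2i\pi\sca k\omega|>4\eta .
\end{split}
\end{equation}
Taking $k=0$ shows that $|\alpha_a-\alpha_b|>4\eta$ whenever $m_a\ne m_b$. Let $P_m$ be the spectral projection of $A$ for the eigenvalues $\alpha_a$ with $m_a=m$, and put $\Phi=\sum P_me_m$. This map commutes with $A$.

\medskip
\noindent$\bullet$ We define $\Pi$ and $S$ mode by mode. If $\ell(k)>RK$, take $\Pi=1$ and $S=0$. If $\ell(k)\le RK$, let $\Pi$ be the spectral projection of $\ad A$ for the eigenvalues $\alpha_a-\alpha_b$ in the first case of \eqref{dich}. Let $S$ vanish on the range of $\Pi$ and equal $(2i\pi\sca k\omega-\ad A)^{-1}$ on its kernel. Then \eqref{hom} holds.

On each space $gl(n,\C)e_k$, equipped with $\|\cdot\|_{\Psi,r}$, the operator $\ad A$ has norm at most $2E$. Left multiplication by $A$ has norm at most $E$, and $1/\eta\le E$. Apply Lemma \ref{resolv} to these two operators. For $\gamma$ large enough in terms of $n$, it shows that $H=E^\gamma$ bounds the norms of $\Pi$ and $S$, as well as $\sum\|P_m\|_{\Psi,r}$. We may also assume $H\ge5E$.

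\medskip
\noindent$\bullet$ By Lemma \ref{elim}, some $Id+X$ conjugates $A+F$ to $A+V+W$. Here $V$ and $W$ are the parts of $\Pi Y$ with $\ell(k)\le RK$ and $\ell(k)>RK$. The norms $\|\cdot\|_{\Psi,r}$ of $X$, $V$ and $W$ are at most $2H^{-3}$, which gives property 1.

By \eqref{dich}, $P_m\hat V(k)P_{m'}=0$ unless $k=m-m'$. So $\Phi^{-1}V\Phi$ is constant, and $\Phi$ conjugates $A+V+W$ to $A'+F'$, where
$$A'=\Phi^{-1}\Big(A+V-\sum_m2i\pi\sca m\omega P_m\Big)\Phi\ \text{ is constant},\qquad F'=\Phi^{-1}W\Phi .$$
Properties 2 and 4 follow from Lemma \ref{frame}, since $RK\ge4K_0$ and $H^2\cdot2H^{-3}\le1$.

Finally $|\alpha_a|\le E$, so $2\pi|\sca{m_a}\omega|\le2E+\eta\le3E$. As $A'$ has a single mode,
$$\|A'\|_{\Psi',r}=|\Psi\,\Phi A'\Phi^{-1}\,\Psi^{-1}|_r\le E+1+3EH\le H^2 .\quad\Box$$

\subsection{Iteration}

\begin{prop}\label{iterB}
Under the assumptions of Theorem \ref{thB}, $A+F$ has a reducing sequence in $C^\ell_{r'}$.
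\end{prop}

\dem By \eqref{brj}, there is a non-decreasing function $R(t)\ge4\gamma$, tending to infinity, such that
$$\varphi(t)=R(t)^{2n^2+5}\,t^{-2}\log\Omega(t)$$
is still integrable on $[1,\infty)$. Given $K_0\ge1$, define
$$R_j=R(K_j),\qquad K_{j+1}=R_j^{n^2+2}K_j,\qquad u_j=\log\big(R_j^{n^2+1}\Omega(K_{j+1})\big),$$
$$L_0=\log M+u_0,\qquad L_{j+1}=2\gamma L_j+u_{j+1},\qquad E_j=e^{L_j},\qquad\delta_j=\frac{2\gamma L_{j+1}}{K_j}.$$

\noindent$\bullet$ We first show that the losses $\delta_j$ are summable. Since $K_j\ge4\gamma K_{j-1}$, for $j\ge1$ we have
$$\frac{L_{j+1}}{K_j}\le\frac12\,\frac{L_j}{K_{j-1}}+\frac{u_{j+1}}{K_j}.$$
Also $u_j\le(n^2+2)R_j\log\Omega(K_{j+1})$. By the monotonicity of $R$ and $\Omega$,
$$\frac{u_0}{K_0}\le C\int_{K_1}^{2K_1}\varphi,\qquad\frac{u_{j+1}}{K_j}\le C\int_{K_{j+2}}^{2K_{j+2}}\varphi,$$
where $C$ depends only on $n$. These intervals are disjoint, so
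$$\sum_j\delta_j\le C'\Big(\frac{\log M}{K_0}+\int_{K_0}^\infty\varphi\Big).$$
Fix $K_0$ so that this is at most $(r-r')/2$, and let $\epsilon_0=E_0^{-4\gamma}$. The convergence of the series also gives $L_j=o(K_j)$.

\medskip
\noindent$\bullet$ Put $r_0=r$, $r_{j+1}=r_j-\delta_j$, $\Psi_0=Id$, $A_0=A$ and $F_0=F$. Suppose that $\Psi_j$ has degree at most $K_j$ and that
$$\|A_j\|_{\Psi_j,r_j}\le E_j,\qquad\|F_j\|_{\Psi_j,r_j}\le E_j^{-4\gamma}.$$
Proposition \ref{stepB} applies. It gives $X_j,\Psi_{j+1},A_{j+1},F_{j+1}$ and a scale $K'_j\in[K_j,K_{j+1}/R_j^2]$. The same hypotheses then hold at rank $j+1$, because
$$2K'_j\le K_{j+1},\qquad E_j^{2\gamma}\le E_{j+1},\qquad\delta_jR_jK'_j/2\ge4\gamma L_{j+1}.$$

\noindent$\bullet$ The map conjugating $A+F$ to $A_{j+1}+F_{j+1}$ is $B_{j+1}=Z_{j+1}\Psi_{j+1}$, where
$$Z_{j+1}=(Id+\Psi_0X_0\Psi_0^{-1})\cdots(Id+\Psi_jX_j\Psi_j^{-1}).$$
The norms $|Z_j^{\pm1}|_{r'}$ are bounded, since $\sum1/E_j<\infty$. Both $L_j$ and $K'_j$ at least double at each step, so
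$$\log|\Psi_{j+1}^{\pm1}|_{r'}\le2\gamma L_j+2rK'_j=O(K'_j).$$
Take $T_{j+1}=R_jK'_j$. As $R_j\to\infty$, the maps $B_{j+1}^{\pm1}$ are moderate. So is $\Omega(T_{j+1})\le E_j$. For every $X$ we have
$$|X|_{r'}\le|\Psi_{j+1}|_{r'}|\Psi_{j+1}^{-1}|_{r'}\|X\|_{\Psi_{j+1},r'}.$$
Thus $A_{j+1}$ is moderate. Property 4 of Proposition \ref{stepB}, with $r''=r'$, gives $|F_{j+1}|_{r'}\le e^{O(K'_j)-(r-r')T_{j+1}/4}$, which is negligible. $\Box$

\section{Strong almost reducibility for two arbitrary frequencies}\label{sL}

In this section $d=2$, $\ell(k)=2\pi|k|$ and $\max(|\omega_1|,|\omega_2|)=1$. Constants $C$ depend only on $n$.

\subsection{Small divisors}

\begin{lem}\label{line}
Let $E\ge2$. Let $p\in\Z^2$ minimize $|\sca k\omega|$ over $0<|k|\le E$, with its sign chosen so that $\nu=\sca p\omega>0$. Then $\nu\le2/E$, and for $k\in\Z^2$,
$$\ell(k)\le\frac1\nu\quad\text{and}\quad|\sca k\omega|\le\frac1{2E}\quad\Longrightarrow\quad k\in\Z p .$$
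In particular $\Omega(1/\nu)\le4/\nu$.
\end{lem}

\dem The bound on $\nu$ is Dirichlet's theorem, and $p$ is primitive by minimality. Suppose for instance that $|\omega_1|=1$. Then
$$|\det(k,p)|=|p_2\sca k\omega-k_2\nu|\le\frac12+\frac1{2\pi}<1,$$
so $k\in\Z p$. Hence every $k\ne0$ with $\ell(k)\le1/\nu$ satisfies $|\sca k\omega|\ge\min(\nu,\frac1{2E})\ge\nu/4$. $\Box$

\subsection{Inductive step}

Put $\kappa=1/(2n^2+4)$ and $\gamma_1=8n+7$.

\begin{prop}\label{stepL}
There are $C_1,E_*\ge1$, depending only on $n$, with the following property. Let $E\ge E_*$, $R=E^\kappa$ and $\delta=R^{-1/2}$, and assume that $\delta<r\le1$. If $\|A\|\le E$ and $|F|_r\le E^{-\gamma_1}$, then there are $K\ge\sqrt E/2$ and a map $B$ conjugating $A+F$ to $A'+F'$, with $A'$ constant, such that:
\begin{enumerate}
\item $|B^{\pm1}|_{r-\delta}\le e^{C_1K}$ and $\|A'\|\le e^{C_1K}$;
\item $|F'|_{r''}\le e^{C_1K-(r-r'')RK}$ for $0\le r''\le r-\delta$;
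\item $\Omega(RK)\le8K^2$.
\end{enumerate}
\end{prop}

\dem We take $E_*$ as large as needed.

\paragraph{First step: a diagonal constant part.}
Put $A$ in upper triangular form by a unitary matrix, and then conjugate by $\diag(1,E^{-8},\dots,E^{-8(n-1)})$. The off-diagonal part of $A$ now has norm at most $CE^{-7}$, and the norm of $F$ has been multiplied by at most $E^{8n}$. So a constant matrix $B_0$, with $\|B_0^{\pm1}\|\le E^{8n}$, conjugates $A+F$ to $\Delta+\tilde F$, where
$$\Delta=\diag(\alpha_1,\dots,\alpha_n),\qquad\|\Delta\|\le E,\qquad|\tilde F|_r\le E^{-6}.$$

\paragraph{Second step: the resonant part.}
Let $p$ and $\nu$ be given by Lemma \ref{line}. Apply Lemma \ref{res} with $K_0=1/(\nu\sqrt E)$ and $\eta_0=E^{-2}$. Since $R^{n^2+2}=\sqrt E$,
\begin{equation}\label{par}
K\ge\frac1{\nu\sqrt E}\ge\frac{\sqrt E}2,\qquad2RK\le\frac1\nu,\qquad R\eta\le E^{-3/2}\le\frac1{2E}.
\end{equation}
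In particular $\Omega(RK)\le4/\nu\le4\sqrt E\,K\le8K^2$, which is property 3.

Let $\Pi$ keep the entry $(a,b)$ of the mode $k$ if $\ell(k)>RK$ or if $|2i\pi\sca k\omega-\alpha_a+\alpha_b|\le\eta$, and delete it otherwise. Let $S$ divide the deleted entries by $2i\pi\sca k\omega-\alpha_a+\alpha_b$, and delete the others. Lemma \ref{elim} applies to $|\cdot|_r$ with $H=nE^2$. It gives a map $Id+X$ conjugating $\Delta+\tilde F$ to $\Delta+V+W$, where
$$|X|_r,\ |V|_r,\ |W|_r\le2nE^{-4}.$$
As before, $V$ and $W$ are the parts of $\Pi Y$ with $\ell(k)\le RK$ and $\ell(k)>RK$. By Lemma \ref{res}, Lemma \ref{line} and \eqref{par}, the entry $\hat V(k)_{ab}$ vanishes unless $c(a)=c(b)$ and $k\in m_a-m_b+\Z p$.

Put
$$\Phi=\diag(e_{m_a}),\qquad\Delta_0=\diag(\alpha_{c(a)}),\qquad\Delta_1=\Delta-\Delta_0-\Phi^{-1}\dw\Phi .$$
Then $\|\Delta_1\|\le\eta$, so $|\Delta_1+V|_r\le E^{-3/2}$. The description of $V$ shows that
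$$\Phi^{-1}(\Delta_1+V)\Phi=\nu\,h(\sca p\theta),$$
where $h$ is a $1$-periodic trigonometric polynomial in one variable which commutes with $\Delta_0$. Thus $\Phi$ conjugates $\Delta+V$ to $\Delta_0+\nu h(\sca p\theta)$. On the real line $\|h\|\le\mu$, where
\begin{equation}\label{mu}
\mu=E^{-3/2}/\nu,\qquad E\mu\le K .
\end{equation}

\paragraph{Third step: Floquet theory.}
Let $y$ be the entire matrix solution of $y'=hy$, $y(0)=Id$. It commutes with $\Delta_0$. The matrix $g=y(1)$ satisfies $y(z+1)=y(z)g$ and $\|g^{\pm1}-Id\|\le e^\mu-1$. Let $\Lambda$ be the logarithm of $g$ given by Lemma \ref{log}, and define
$$\Gamma(\theta)=\Phi(\theta)\,y(\sca p\theta),\qquad B_1(\theta)=\Gamma(\theta)\,e^{-\sca p\theta\Lambda}.$$
The map $B_1$ is entire and $\Z^2$-periodic. It conjugates $\Delta+V$ to $A'=\Delta_0+\nu\Lambda$, and $\|A'\|\le e^{CK}$.

We have no useful bound on $h$ away from the real line, so we estimate $\Gamma$ directly. For $j=1,2$,
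\begin{equation}\label{flat}
\partial_{\theta_j}\Gamma=\Big(\diag\big(2i\pi(m_a)_j\big)+\frac{p_j}\nu\big(\Delta_1+V(\theta)\big)\Big)\Gamma .
\end{equation}
On the strip $|\operatorname{Im}\theta_1|,|\operatorname{Im}\theta_2|\le r$, the coefficient in \eqref{flat} has norm at most $K+E\mu\le2K$. Let $\theta$ be a point of this strip with $|\operatorname{Re}\theta_j|\le1$. Integrating along the segment from $0$ to $\theta$ gives $\|\Gamma(\theta)^{\pm1}\|\le e^{8K}$. Also $|\sca p\theta|\le2E$, so by Lemma \ref{log}, \eqref{par} and \eqref{mu},
$$\|e^{\pm\sca p\theta\Lambda}\|\le CE^ne^{CE\mu}\le e^{CK}.$$
By periodicity, $B_1^{\pm1}$ is bounded by $e^{CK}$ on the whole strip. Cauchy's estimate of the Fourier coefficients gives
$$|B_1^{\pm1}|_{r-\delta}\le C\delta^{-2}e^{CK}\le e^{C'K}.$$

Take $B=B_0(Id+X)B_1$ and $F'=B_1^{-1}WB_1$. Property 1 follows from the bounds above, and property 2 follows from \eqref{tail} applied to $W$. $\Box$

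\subsection{Iteration}

\begin{prop}\label{iterL}
Under the assumptions of Theorem \ref{thL}, $A+F$ has a reducing sequence in $C^\ell_{r'}$.
\end{prop}

\dem Let
$$E_0=\Big(C_2\,\frac{1+\|A\|}{r-r'}\Big)^{2/\kappa},$$
with $C_2$ large in terms of $n$. Choose $c$ and $D$ so that the assumption of Theorem \ref{thL} reads $|F|_r\le E_0^{-\gamma_1}$.

Starting from $(A_0,F_0,r_0)=(A,F,r)$, apply Proposition \ref{stepL} repeatedly. Let $R_j,\delta_j,K_j$ be the parameters of step $j$, and put $E_{j+1}=e^{C_1K_j}$ and $r_{j+1}=r_j-\delta_j$. Then $E_{j+1}\ge e^{\sqrt{E_j}/2}\ge E_j^2$, so
$$\sum_j\delta_j\le2E_0^{-\kappa/2}\le\frac{r-r'}2 .$$
Moreover $\|A_{j+1}\|\le E_{j+1}$. Since $R_j^{1/2}\ge C_2\ge(\gamma_1+1)C_1$,
$$|F_{j+1}|_{r_{j+1}}\le e^{(C_1-R_j^{1/2})K_j}\le E_{j+1}^{-\gamma_1}.$$
So the process never stops.

The product of the conjugacies of steps $0,\dots,j$ and its inverse have norm at most $E_1\cdots E_{j+1}\le e^{2C_1K_j}$ in $C^\ell_{r'}$. Take $T_{j+1}=R_jK_j$. Since $R_j\to\infty$, these maps are moderate, and so are $A_{j+1}$ and $\Omega(T_{j+1})$. Finally $|F_{j+1}|_{r'}\le e^{C_1K_j-(r-r')T_{j+1}/2}$ is negligible. $\Box$

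\section{Recovering the algebraic structure}\label{sG}

\subsection{Weights of the representation}

Let $G$ be given by \eqref{grp}. Its Lie algebra is $\G=\{X:\rho_*(X)v=0\}$, where $\rho_*$ is the derivative of $\rho$. We add to $v$ the component $Id\in\C^n\otimes(\C^n)^*$, which does not change $G$.

Let $A$ have the eigenvalues $\alpha_1,\dots,\alpha_n$, and take a Jordan basis of $A$. In the induced basis of $\mathcal V$, suitably ordered, $\rho_*(A)$ is triangular. Its diagonal entries are
$$\lambda_u=\sum_a(u'_a\alpha_a+u''_a\bar\alpha_a),$$
where $u=(u',u'')$ runs over a finite subset of $\Z^n\times\Z^n$ which depends only on $\rho$. We call these $u$ the \textit{weights of $\rho$}. Among the $\lambda_u$ are all the differences $\alpha_a-\alpha_b$. Put $\tilde u=u'-u''$. Then $\operatorname{Im}\lambda_u=\sum\tilde u_a\operatorname{Im}\alpha_a$, and $\diag(e_{m_a})$ multiplies a basis vector of weight $u$ by $e_{\tilde u\cdot m}$, where $\tilde u\cdot m=\sum\tilde u_am_a$.

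\begin{lem}\label{denom}
There is an integer $N$, depending only on $\rho$, with the following property. Let $\mathcal U$ be a set of weights of $\rho$, and let $k_u\in\Z^d$ for $u\in\mathcal U$. If the system
\begin{equation}\label{sys}
\tilde u\cdot m=k_u\qquad(u\in\mathcal U)
\end{equation}
has a rational solution $m=(m_1,\dots,m_n)$, then it has one in which each $Nm_a$ is a combination of the $k_u$ with bounded integer coefficients. One can take $N=2$ if $G$ is defined by tensors of order two, and $N=1$ for $GL(n,\C)$ and $U(p,q)$.
\end{lem}

\dem The first statement is Cramer's rule, applied to the finitely many possible matrices.

For tensors of order two, the equations have the form $\pm m_a\pm m_b=k_u$. Regard them as the edges of a graph. In each connected component, a spanning tree expresses every $m_a$ as $\pm m_c$ plus an integer combination of the $k_u$, for one fixed vertex $c$. Each remaining equation is either automatically satisfied or prescribes $2m_c$. If none prescribes $2m_c$, take $m_c=0$. For $GL(n,\C)$ and $U(p,q)$, all the equations have the form $m_a-m_b=k_u$, so this last case occurs. $\Box$

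\medskip
\noindent This defines $N$, except that for $SL(n,\R)$ we take $N=2$. That case is treated separately in the next proof.

\subsection{From complex to $G$-valued conjugacies}

We shall use H\"ormander's inequality \cite[Lemma 2]{H}. If a real polynomial $P$ on $\R^q$ has a non-empty real zero set $\mathcal Z$, then there are $C,a>0$ such that
\begin{equation}\label{hor}
\operatorname{dist}(x,\mathcal Z)^a\le C(1+|x|)^C|P(x)|\qquad\text{for all }x\in\R^q .
\end{equation}

\begin{prop}\label{desc}
If $U\in C^\ell_r(\T^d,\G)$ has a reducing sequence in $C^\ell_r$, then $U$ is strongly almost reducible in $C^\ell_{r'}$ for every $0<r'<r$.
\end{prop}

\dem Write $T,B,A,F$ for the terms of the sequence, omitting the index $j$, which is always taken large. Let $r''=(r+r')/2$. Unless otherwise stated, functions are measured with $|\cdot|_{r''}$.

\paragraph{First step: removing the resonances.}
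Let $\eta=1/(T\Omega(T))$, so that $1/\eta$ is moderate. For each weight $u$ of $\rho$, there is at most one $k\in\Z^d$ such that
\begin{equation}\label{resu}
\ell(k)\le T/2,\qquad|\lambda_u-2i\pi\sca k\omega|\le\eta .
\end{equation}
After passing to a subsequence, there are a set $\mathcal U$ of weights and a constant $c\in(0,1/2)$, both independent of $j$, such that:
\begin{itemize}
\item for $u\in\mathcal U$, \eqref{resu} has a solution $k_u$, and $\ell(k_u)=o(T)$;
\item for $u\notin\mathcal U$, \eqref{resu} has no solution with $\ell(k)\le cT$.
\end{itemize}
Let $\sum_{u\in\mathcal U}c_u\tilde u=0$ be a fixed integer relation. Then $k=\sum c_uk_u$ satisfies $\ell(k)=o(T)$. Taking imaginary parts in \eqref{resu} gives $|\sca k\omega|=O(\eta)$, so $k=0$. Applied to a basis of the relations, this shows that \eqref{sys} has a rational solution. By Lemma \ref{denom}, it has one with $m_a\in\frac1N\Z^d$ and $\ell(m_a)\le\ell(Nm_a)=o(T)$.

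If $|\alpha_a-\alpha_b|\le\eta$, the corresponding weight belongs to $\mathcal U$ with $k_u=0$, so $m_a=m_b$. Let $P_m$ be the spectral projection of $A$ for the eigenvalues with $m_a=m$. By Lemma \ref{resolv}, these projections are moderate. The map $\Phi=\sum P_me_m$ commutes with $A$. Both $\Phi^{\pm1}$ and the constant matrix $\Phi^{-1}\dw\Phi$ are moderate.

\paragraph{Second step: the tensor becomes almost constant.}
Put $w=\rho(B)^{-1}v$, which is moderate in $C^\ell_r$. Since $\rho_*(U)v=0$, we have $\dw w=\rho_*(A+F)w$. In Fourier coefficients,
\begin{equation}\label{weq}
\big(2i\pi\sca k\omega-\rho_*(A)\big)\hat w(k)=\hat f(k),
\end{equation}
where $f=\rho_*(F)w$ is negligible.

Write $\rho(\Phi)=\sum_\mu Q_\mu e_\mu$. The $Q_\mu$ are boundedly many moderate projections, which commute with $\rho_*(A)$ and sum to the identity. On the range of $Q_\mu$, the eigenvalues of $\rho_*(A)$ are the $\lambda_u$ with $\tilde u\cdot m=\mu$. If $k\in\Z^d$, $\ell(k)\le cT$ and $k\ne\mu$, then by \eqref{sys} they are all at distance more than $\eta$ from $2i\pi\sca k\omega$. By \eqref{weq} and Lemma \ref{resolv}, these modes of $Q_\mu w$ have a negligible sum. By \eqref{tail}, so do the modes with $\ell(k)>cT$.

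Hence $w-\rho(\Phi)w_0$ is negligible, where $w_0=\sum Q_\mu\hat w(\mu)$ and $\hat w(\mu)=0$ for $\mu\notin\Z^d$. Put
$$B_1=B\,\Phi\,B(0)^{-1}.$$
Up to a negligible error, $\rho(B_1)^{-1}v$ is constant, and it equals $v$ at $\theta=0$. Therefore
\begin{equation}\label{almost}
\rho(B_1)^{\pm1}v-v\quad\text{is negligible.}
\end{equation}

For $G=SL(n,\R)$, we impose in \eqref{sys} only the equations which come from $GL(n,\R)$, so that $N=2$. The argument above then shows that $B_1-\bar B_1$ is negligible. Equation \eqref{weq} for the determinant line shows that $1/\det B$ has a single mode, up to a negligible error. So $1/\det B_1=e_\mu+(\text{negligible})$ for some $\mu$. This function is almost real, which forces $\mu=0$. Thus \eqref{almost} holds in this case too.

\paragraph{Third step: correcting the constants.}
The map $B_1$ conjugates $U$ to $A_1+F_1$, where $F_1$ is negligible and
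$$A_1=B(0)(A-\Phi^{-1}\dw\Phi)B(0)^{-1}$$
is moderate. For $p\in\Z^d$ we have $B_1(\theta+p)=B_1(\theta)g_p$, with $g_p=B(0)\Phi(p)B(0)^{-1}$. The map $p\mapsto g_p$ is a representation of $(\Z/N\Z)^d$ by moderate matrices which commute with $A_1$.

Since $g_p=B_1(p)$, the vector $\rho(g_p)v-v$ is negligible by \eqref{almost}. The function $w_1=\rho(B_1)^{-1}v$ satisfies $\dw w_1=\rho_*(A_1+F_1)w_1$. Taking the mean over $N\T^d$ shows that $\rho_*(A_1)v$ is negligible.

Consider the following equations in the matrices $A'$ and $g'_p$, $p\in(\Z/N\Z)^d$:
$$g'_0=Id,\quad g'_pg'_q=g'_{p+q},\quad[A',g'_p]=0,\quad\rho(g'_p)v=v,\quad\rho_*(A')v=0 .$$
Writing $g'_{-p}$ for the inverse of $g'_p$, they are real polynomial equations, and they have the solution $A'=0$, $g'_p=Id$. The moderate point $(A_1,(g_p))$ satisfies them up to negligible errors. By \eqref{hor}, applied to the sum of their squares, there is an exact solution $(A',(g'_p))$ at a negligible distance from it. In particular $A'\in\G$ and $g'_p\in G$.

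The matrix $\Theta=N^{-d}\sum_pg_pg'_{-p}$ differs negligibly from $Id$, and $g_q\Theta=\Theta g'_q$ for all $q$. So $B_2=B_1\Theta$ satisfies
$$B_2(\theta+p)=B_2(\theta)g'_p .$$
Consequently $\rho(B_2)v$ is $\Z^d$-periodic, and it differs negligibly from $v$.

\paragraph{Conclusion.}
The orbit $\rho(GL(n,\C))v$ is semi-algebraic, so it is an embedded submanifold of $\mathcal V$. Let $\mathfrak p$ be a real complement of $\G$ in $gl(n,\C)$. The map $X\mapsto\rho(e^X)v$ is an analytic diffeomorphism from a neighbourhood of $0$ in $\mathfrak p$ onto a neighbourhood of $v$ in the orbit. Extend its inverse to a real analytic map $\xi$ from a neighbourhood of $v$ in $\mathcal V$ to $\mathfrak p$.

Put $X=\xi(\rho(B_2)v)$. This function is $\Z^d$-periodic. Substituting in the Taylor series of $\xi$ at $v$, which converges in the Banach algebra $C^\ell_{r''}$, shows that it is negligible. Since $\rho(e^X)v=\rho(B_2)v$, the map
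$$\Psi=e^{-X}B_2$$
takes its values in $G$. The maps $\Psi^{\pm1}$ are moderate, and $\Psi(\theta+p)=\Psi(\theta)g'_p$.

Let $\bar A=(\dw\Psi+\Psi A')\Psi^{-1}$. It takes its values in $\G$, and it is $\Z^d$-periodic because the $g'_p$ commute with $A'$. Finally,
$$\bar A=(\dw e^{-X})e^X+e^{-X}\Big(U+B_1\big(\Theta A'\Theta^{-1}-A_1-F_1\big)B_1^{-1}\Big)e^X,$$
so $|U-\bar A|_{r'}$ is negligible. The three properties of the definition hold with $\epsilon_j=e^{-c'T_j}$, for some $c'>0$. $\Box$

\subsection{Proof of the main theorems}

Apply Proposition \ref{iterB} or Proposition \ref{iterL} with $(r+r')/2$ in place of $r'$. This gives a reducing sequence for $A+F$ in $C^\ell_{(r+r')/2}$, under a smallness condition which does not involve $G$. Proposition \ref{desc} then gives Theorem \ref{thB} or Theorem \ref{thL}, respectively. $\Box$

\section{Cocycles which are not limits of reducible ones}\label{sC}

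We prove Theorem \ref{thC}. A slow diagonal term will amplify two very small off-diagonal terms, until the return map has a topological obstruction to reducibility.

\subsection{Construction}

Choose $\zeta$ such that $r/b(\omega)<\zeta<1-\frac1{\beta(d-1)}$. There is a sequence of vectors $k\in\Z^d$ along which
$$\nu=\sca k\omega>0,\qquad\nu\to0,\qquad\nu^\zeta e^{r\ell(k)}\to0 .$$
Dividing $k$ by the greatest common divisor of its coordinates preserves these properties, so we take $k$ primitive. By Dirichlet's theorem, there is $m\in\Z^d\setminus\{0\}$ with $|m|\le C\nu^{-1/(d-1)}$ and $|\sca m\omega|<\nu$. As $k$ is primitive, $m\notin\R k$. Put
$$\sigma=\frac{\sca m\omega}\nu,\qquad\Lambda=\nu^{\zeta-1},\qquad J=\int_0^{1/2}e^{\Lambda\sin2\pi s}\,ds\ge\frac13e^{\Lambda/2},$$
and define
$$F(\theta)=\begin{pmatrix}\pi\nu^\zeta\cos2\pi\sca k\theta&3\nu J^{-1}e_m(\theta)\\3\nu J^{-1}&-\pi\nu^\zeta\cos2\pi\sca k\theta\end{pmatrix}.$$
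By the choice of $\zeta$, we have $\ell(m)=o(\Lambda)$. Hence $|F|_r\to0$ along the sequence.

Let $\Sigma=\{\theta\in\T^d:\sca k\theta\in\Z\}$. The first return of the linear flow to $\Sigma$ is the translation $\tau$ by $\omega/\nu$.

\begin{lem}\label{kick}
Let $X^t$ be the cocycle generated by $F$, and put $z=e^{3i\pi\sigma/2}e_m(\theta)$. As $\nu\to0$, uniformly for $\theta\in\Sigma$,
$$X^{1/\nu}(\theta)=\begin{pmatrix}1+9z&3z\\3&1\end{pmatrix}+o(1).$$
\end{lem}

\dem Put $s=\nu t$, and write the solutions as $\diag(e^{\frac\Lambda2\sin2\pi s},e^{-\frac\Lambda2\sin2\pi s})\,y(s)$. The diagonal factor is the identity at $s=0$ and $s=1$, and
$$\frac{dy}{ds}=\frac3J\begin{pmatrix}0&e^{-\Lambda\sin2\pi s}e^{2i\pi\sigma s}e_m(\theta)\\e^{\Lambda\sin2\pi s}&0\end{pmatrix}y .$$
The coefficient matrix is bounded in $L^1([0,1])$.

On $[0,\frac12]$, the lower entry has integral $3$ and the upper entry tends to $0$ in $L^1$. On $[\frac12,1]$, the lower entry tends to $0$ in $L^1$. The upper entry there is $3e^{2i\pi\sigma s}e_m(\theta)$ times a probability density which concentrates at $s=3/4$. Since $|\sigma|<1$, its integral is $3z+o(1)$. By Gronwall's lemma,
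$$X^{1/\nu}(\theta)=\begin{pmatrix}1&3z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\3&1\end{pmatrix}+o(1).\quad\Box$$

\subsection{The obstruction}

Fix a small $\nu$ in the sequence. Let $U$ be uniformly close enough to $F$, and let $\mathcal X(\theta)$ be its cocycle at time $1/\nu$.

For $|x|\le1$, the matrix of Lemma \ref{kick} sends the vector $(1,x)$ to $(1+9z+3zx,\,3+x)$. The first coordinate is within $4$ of $9z$, and the second has modulus at most $4$. So for $\theta\in\Sigma$, the projective action of $\mathcal X(\theta)$ maps the closed unit disc into the disc of radius $9/10$. It therefore contracts the Poincar\'e metric uniformly. The graph transform gives continuous functions $x$ and $\lambda$ on $\Sigma$ such that $\psi=(1,x)$ satisfies
\begin{equation}\label{inv}
\mathcal X(\theta)\psi(\theta)=\lambda(\theta)\psi(\tau\theta),\qquad|\lambda-9z|\le5 .
\end{equation}

Suppose that $U$ is reducible. Then $\mathcal X(\theta)=Z(\tau\theta)\mathcal MZ(\theta)^{-1}$, with $\mathcal M$ constant and $Z$ continuous on some cover $N'\T^d$. Let $\Sigma'$ be the preimage of $\Sigma$ in this cover. The translation $\tau$ is minimal on $\Sigma'$, being the return map of a minimal flow. The nowhere zero function $\psi'=Z^{-1}\psi$ satisfies $\mathcal M\psi'=\lambda\,\psi'\circ\tau$.

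Take a basis in which $\mathcal M$ is upper triangular. Let $h$ be the second coordinate of $\psi'$, or the first coordinate if the second vanishes identically. Then $h\not\equiv0$, and
$$\lambda_0\,h=\lambda\,h\circ\tau$$
for some eigenvalue $\lambda_0\ne0$ of $\mathcal M$. The zero set of $h$ is closed and invariant, so it is empty by minimality.

Since $m\notin\R k$, there is $q\in\Z^d$ with $\sca kq=0$ and $\sca mq\ne0$. For $\theta\in\Sigma'$, let $n(\theta)$ be the winding number of $h$ along the loop $t\mapsto\theta+tN'q$, $0\le t\le1$. The function $n$ is continuous on the compact set $\Sigma'$, hence bounded. By \eqref{inv}, $\lambda$ has the same winding number as $e_m$ along these loops. Therefore
$$n(\theta)-n(\tau\theta)=N'\sca mq\ne0\qquad\text{for all }\theta\in\Sigma',$$
which is impossible for a bounded function. So no $U$ in a uniform neighbourhood of $F$ is reducible. This proves Theorem \ref{thC}. $\Box$

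\section{Appendix}

\subsection{Resolvents and spectral projections}

\begin{lem}\label{resolv}
Let $L$ be an operator on a complex normed space of dimension at most $q$. Assume that $\|L\|\le M$ and $0<\eta\le1\le M$.
\begin{enumerate}
\item If $z$ is at distance at least $\eta$ from the spectrum, then $\|(z-L)^{-1}\|\le q(2M/\eta)^q$.
\item If the spectrum splits into two parts at distance at least $2\eta$, the corresponding spectral projections have norm at most $q^2(2M/\eta)^q$.
\end{enumerate}
\end{lem}

\dem List the eigenvalues $\lambda_j$ with multiplicity. By the Cayley--Hamilton theorem,
$$(z-L)^{-1}=\sum_j\frac{(L-\lambda_1)\cdots(L-\lambda_{j-1})}{(z-\lambda_1)\cdots(z-\lambda_j)},$$
which gives the first bound. For the second, integrate the resolvent over the boundary of the $\eta$-neighbourhood of one part of the spectrum. This boundary has length at most $2\pi q\eta$. $\Box$

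\subsection{A logarithm with controlled exponentials}

\begin{lem}\label{log}
Let $g\in GL(n,\C)$ satisfy $\|g^{\pm1}-Id\|\le e^\mu-1$, with $\mu>0$. There is a polynomial $\Lambda$ in $g$ such that $e^\Lambda=g$ and, for all $z\in\C$,
$$\|\Lambda\|\le Ce^{C\mu},\qquad\|e^{z\Lambda}\|\le C(1+|z|)^ne^{C\mu(1+|z|)},$$
where $C$ depends only on $n$.
\end{lem}

\dem If $\mu\le1/2$, the power series of the logarithm gives $\|\Lambda\|\le3\mu$, which suffices.

Let $\mu>1/2$. The eigenvalues of $g$ have moduli in $[e^{-\mu},e^\mu]$. Some ray from the origin makes an angle at least $\pi/n$ with all of them, so it is at distance at least $e^{-\mu}/n$ from the spectrum. Define $\Lambda$ by a branch of the logarithm cut along this ray, with argument in $[-2\pi,2\pi]$. Cauchy's formula, on a contour at distance $e^{-\mu}/(2n)$ from the spectrum, and Lemma \ref{resolv} give $\|\Lambda\|\le Ce^{C\mu}$.

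The eigenvalues of $\Lambda$ have modulus at most $\mu+2\pi\le14\mu$. In an orthonormal basis where $\Lambda$ is triangular, its strictly triangular part has norm at most $2\|\Lambda\|$. Duhamel's expansion around the diagonal part stops after $n$ terms, and gives
$$\|e^{z\Lambda}\|\le e^{14\mu|z|}\sum_{j<n}\frac{(2|z|\,\|\Lambda\|)^j}{j!}.\quad\Box$$

\begin{thebibliography}{99}

\bibitem{A} A. Avila, \textit{Almost reducibility and absolute continuity I}, arXiv:1006.0704.

\bibitem{BCL} A. Bounemoura, C. Chavaudret, S. Liang, \textit{Reducibility of ultra-differentiable quasi-periodic cocycles under an adapted arithmetic condition}, arXiv:1912.06411.

\bibitem{B} J. Bourgain, \textit{On the spectrum of lattice Schr\"odinger operators with deterministic potential II}, J. Anal. Math. 88 (2002).

\bibitem{CC} M. Chatal, C. Chavaudret, \textit{Almost reducibility of quasiperiodic $SL(2,\R)$-cocycles in ultradifferentiable classes}, J. Differential Equations 356 (2023), 243--288.

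\bibitem{CCE} M. Chatal, C. Chavaudret, L. H. Eliasson, \textit{Real almost reducibility of differentiable real quasi-periodic cocycles}, arXiv:2411.07673.

\bibitem{C2} C. Chavaudret, \textit{Reducibility of quasiperiodic cocycles in linear Lie groups}, Ergodic Theory Dynam. Systems 31 (2011).

\bibitem{C} C. Chavaudret, \textit{Strong almost reducibility for analytic and Gevrey quasi-periodic cocycles}, Bull. Soc. Math. France 141 (2013); arXiv:0912.4814.

\bibitem{CM} C. Chavaudret, S. Marmi, \textit{Reducibility of cocycles under a Brjuno--R\"ussmann arithmetical condition}, J. Mod. Dyn. 6 (2012), 59--78.

\bibitem{D} P. Deligne, \textit{Hodge cycles on abelian varieties}, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem{E} L. H. Eliasson, \textit{Almost reducibility of linear quasi-periodic systems}, in Smooth ergodic theory and its applications, Proc. Sympos. Pure Math. 69, 2001.

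\bibitem{GJY} L. Ge, S. Jitomirskaya, J. You, \textit{The supercritical Ten Martini Problem}, arXiv:2611.13068.

\bibitem{GYZ} L. Ge, J. You, X. Zhao, \textit{H\"older regularity of the integrated density of states for quasi-periodic long-range operators on $\ell^2(\Z^d)$}, arXiv:2009.08004.

\bibitem{H} L. H\"ormander, \textit{On the division of distributions by polynomials}, Ark. Mat. 3 (1958), 555--568.

\bibitem{HPZ} X. Hou, Y. Pan, Q. Zhou, \textit{Dynamical classification of analytic one-frequency quasi-periodic $SO(3,\R)$-cocycles}, Adv. Math. 457 (2024), 109943.

\bibitem{HY} X. Hou, J. You, \textit{Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems}, Invent. Math. 190 (2012), 209--260.

\bibitem{WXYZ} J. Wang, X. Xu, J. You, Q. Zhou, \textit{Absolute continuity of the integrated density of states in the localized regime}, arXiv:2305.00457.

\bibitem{WY} X. Wang, J. You, \textit{Admissible Fourier lengths, KAM reducibility, and spectral applications}, arXiv:2609.11025.

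\bibitem{YZ} J. You, Q. Zhou, \textit{Embedding of analytic quasi-periodic cocycles into analytic quasi-periodic linear systems and its applications}, arXiv:1202.2911.

\end{thebibliography}

\end{document}
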